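\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Cf}{\mathbf C^\flat}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\ps}{\mathsf p}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\AH}{AH}

\begin{document}

\title[Inertia generators and Hurwitz trees]{Inertia generators and Hurwitz trees in the refined local lifting problem}
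\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\ge2$. We prove that each lift of the $\Z/p^{n-1}$-quotient of a local $\Z/p^n$-cover extends to a lift of the whole cover with arbitrarily prescribed inertia generators. We also show that a differential Hurwitz tree is realized by an extension exactly when it matches the poles of a solution of one Cartier equation over a valued field. The trees constructed by Dang can fail this test, and the tree of the given lift does not determine the outcome.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. Every cyclic extension of $k[[x]]$ lifts to characteristic zero. This conjecture of Oort was proved by Obus--Wewers \cite{OW} and Pop \cite{Po}, after the cases of degree $p$ \cite{SOS} and $p^2$ \cite{GM1}. Sa\"idi \cite{Sa} asked whether the lift of a subextension can be fixed in advance. In terms of one-point covers, his question reads as follows.

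\begin{question}\label{q}
Let $n\ge2$, and let $\phi_n$ be a $\Z/p^n$-cover of $\mathbb P^1_k$ that is totally ramified over $0$ and unramified elsewhere. Let $\Phi_{n-1}$ be a cover of $\mathbb P^1_K$, in characteristic zero, with good reduction equal to the quotient of $\phi_n$ of degree $p^{n-1}$. Is $\Phi_{n-1}$, after a finite extension of $K$, the quotient of a cover $\Phi_n$ with good reduction $\phi_n$?
\end{question}

We call such a cover $\Phi_n$ an \emph{extension}. Dang \cite[Theorem 1.4]{Da} proved that the differential Hurwitz tree $\cT_{n-1}$ of $\Phi_{n-1}$ always extends to an abstract compatible tree with the reduction type of $\phi_n$. He left open whether that tree comes from a cover. Kalita and Ray \cite{KR} have since answered Question \ref{q} affirmatively, within a treatment of metacyclic groups. An existence proof needs only one convenient extension. Here we determine which inertia generators and which trees occur among all of them.

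Let $m$ and $N$ be the last upper breaks of the quotient and of $\phi_n$, and put $s=N-m$. The cover $\Phi_{n-1}$ has $m+1$ branch points $\alpha_0,\dots,\alpha_m$, and an extension has $s$ more. It therefore has an equation
\begin{equation}\label{kummer}
 Z^{p^n}=\prod_{l=0}^m(X-\alpha_l)^{c_l}\prod_{j=1}^s(X-\beta_j)^{p^{n-1}e_j},
 \qquad \sum_lc_l+p^{n-1}\sum_je_j=0\ \text{ in }\Z/p^n .
\end{equation}
Here $c_l\in\Z/p^n$ lifts the Kummer exponent of $\Phi_{n-1}$ at $\alpha_l$, and $e_j\in\F_p^\times$. The exponents are the canonical generators of inertia, so they give the topological type of the cover. Any $(c,e)$ satisfying these conditions is called an \emph{inertia type}. We prove that there is no further restriction.

\begin{theorem}\label{main}
In Question \ref{q}, every inertia type is the inertia type of an extension of $\Phi_{n-1}$.
\end{theorem}

The tree of an extension is a compatible tree extending $\cT_{n-1}$ \cite[\S3]{Da}. Thus Theorem \ref{main} contains Dang's theorem, with a tree that is realized by a cover of any chosen topological type. Its analogue for $n=1$ is false (Example \ref{exone}).

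The second result decides which trees are realized. Let $\Cf$ be the tilt of the completed algebraic closure of $K$, with its element $\varpi$ of valuation $1/(p-1)$ defined below. In \S\ref{seceq} we write down a rational differential $\omega$ over $\Cf$, which encodes $\Phi_{n-1}$, and a differential $\ol\Omega$ over $k$, which encodes $\phi_n$.

\begin{theorem}\label{trees}
Let $\cT_n$ be a compatible differential Hurwitz tree extending $\cT_{n-1}$, with the reduction type of $\phi_n$. Then $\cT_n$ is the tree of an extension of $\Phi_{n-1}$ if and only if it matches, in the sense of \S\ref{sectree}, the poles of a rational differential $\Omega$ over $\Cf$ such that
\begin{equation}\label{cartier}
 \cC(\Omega)=\varpi^{p-1}\Omega+\omega ,
\end{equation}
$\Omega$ reduces to $\ol\Omega$, and $\Omega$ has $N+1$ poles, all in the open unit disc.
\end{theorem}

When all $e_j$ are equal, as is always the case for $p=2$, Proposition \ref{formula} gives every such $\Omega$ by a closed formula. For each odd $p$, Example \ref{exodd} gives a lift over which the tree constructed in \cite{Da} is not realized. Example \ref{extwo} shows that no criterion involving only $\cT_{n-1}$ and $\cT_n$ can replace Theorem \ref{trees}.

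\begin{remark}
Several ideas are borrowed. The comparison of Kummer and Artin--Schreier--Witt theory by the Artin--Hasse exponential comes from explicit reciprocity laws, as in \cite{Ab}; Corry \cite{Co} applied fields of norms to the lifting problem. Proposition \ref{formula} carries the operator argument of \cite[Lemma 5.2]{Da} over to a valuation ring. Systems of weighted power sums appear in \cite{GM2,He}, and the effect of zero-sum subsets on their number of solutions over $\mathbb C$ is studied in \cite{GT}. The closest precedent for Proposition \ref{recurrence} is Hayashi's recurrence \cite{Ha} for the lengths of such systems, which he uses to lift dihedral actions with suitably chosen exponents. The last step of our proof follows Pop's idea \cite{Po} of lowering a break by a deformation in characteristic $p$.
\end{remark}

\subsection{Outline}
Section \ref{secred} computes the reduction of a Kummer character from its branch points. Section \ref{secHur} derives \eqref{cartier} and proves Theorem \ref{trees}. Section \ref{secex} contains the examples. Section \ref{secproof} proves Theorem \ref{main} by counting points at infinity on curves defined by power sums.

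\subsection{Notations and conventions}
The field $K$ is complete and discretely valued, with residue field $k$ and $\nu(p)=1$. We enlarge it by finite extensions without comment. Let $\mathbf C$ be the completion of $\ol K$. Its tilt $\Cf$ is complete and algebraically closed of characteristic $p$, with valuation ring $\cO$, maximal ideal $\fm$ and residue field $k$ \cite[\S3]{Sc}. The map $b\mapsto b^\sharp$ from $\Cf$ onto $\mathbf C$ is multiplicative and preserves valuations and residues. We call $b$ a \emph{tilt} of $b^\sharp$. Write $\varphi$ for the Witt Frobenius, and put
\[
 \varepsilon=(1,\zeta_p,\zeta_{p^2},\dots),\quad \varpi=\varepsilon^{1/p}-1,\quad
 \mu=[\varepsilon]-1,\quad \xi=\mu/\varphi^{-1}(\mu)=\sum_{0\le i<p}[\varepsilon^{i/p}].
\]
Then $\mu\equiv\varpi^p$ modulo $p$, and $\xi$ maps to $p$ in $W(k)$.

A rational differential $\theta$ with at most a simple pole at infinity has \emph{coefficients} $\theta_i$, defined by $\theta=\sum_{i\ge0}\theta_iX^{-i}\,dX/X$. The Cartier operator satisfies $\cC(\theta)_i=\theta_{pi}^{1/p}$. Its fixed differentials are the $\F_p$-linear combinations of the forms $dX/(X-b)$.

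\section{Reduction of Kummer characters}\label{secred}

\subsection{Characters in characteristic $p$}\label{secrecall}
We use two known facts. First, a $\Z/p^n$-character of $k(x)$ unramified outside $0$ is represented by a unique finite sum $\sum_{p\nmid i}\gamma_i[x^{-i}]/i$ with $\gamma_i\in W_n(k)$. Its last upper break is $\max\{p^ji\mid p^j\gamma_i\ne0\}$; see \cite{KW}.

Second, suppose that a character of order $p^n$ of $K(X)$ is branched only in the open unit disc and is unramified at the Gauss valuation, with residual last break $N$. Then it has at least $N+1$ branch points, and equality is equivalent to good reduction \cite[Corollary 5.13]{OW}.

\subsection{Power sums of the branch points}

\begin{proposition}\label{tilt}
For a suitable identification $\mu_{p^n}\cong\Z/p^n$, the following holds. Let $b_j\in\fm$ be finitely many tilts of points $\beta_j\in\ol K$, and let $n_j$ be integers with sum divisible by $p^n$. Let $\chi$ be the Kummer character of $\prod(X-\beta_j)^{n_j}$, and put
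\[
 S_i=\mu^{-1}\sum_jn_j[b_j]^i\in W_n(\Cf)\qquad(i\ge0).
\]
Then $\chi$ is unramified at the Gauss valuation, over some finite extension of $K$, if and only if all $S_i$ lie in $W_n(\cO)$. In that case its reduction is $\sum_{p\nmid i}\ol S_i[x^{-i}]/i$, and its last break is the largest $i$ with $\ol S_i\ne0$.
\end{proposition}

\begin{proof}
We have $S_{pi}=\varphi(\xi S_i)$. So integrality need only be tested for $p\nmid i$, and the assertion on the break follows from the formula for the reduction.

Put $t=1/X$ and $F=\prod(1-\beta_jt)^{n_j}$. Let $\mathbb K$ and $\mathbb K'$ be the Gauss completions of $\mathbf C(t)$ and $\Cf(t)$. We must decide whether $\chi$ is unramified over $\mathbb K$. The completion $\mathbb L$ of $\mathbb K(t^{1/p^\infty})$ is perfectoid, and its tilt is the completed perfection of $\mathbb K'$. Hence $\mathbb L$ and $\mathbb K'$ have the same absolute Galois group $\mathcal G$, compatibly with unramified extensions \cite[Theorem 3.7]{Sc}. Let $L$ be the completed algebraic closure of $\mathbb L$.

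Let $\mathcal I$ be the union of the ideals $[z]W(\cO_{L^\flat})$ with $|z|<1$, and let $\AH$ be the Artin--Hasse series. For $a=\sum p^q[a_q]\in\mathcal I$ we have
\[
 \prod_{q\ge0}\AH(a_q^\sharp Z)^{p^q}=\exp\sum_{j\ge0}\vartheta(\varphi^ja)\frac{Z^{p^j}}{p^j},
\]
where $\vartheta(a)=\sum p^qa_q^\sharp$ is Fontaine's ring homomorphism. The left side is a power series that converges at $Z=1$; call its value $\cE(a)$. The right side shows that $\cE\colon\mathcal I\to L^\times$ is a homomorphism. Since $\vartheta(\xi)=0$ and $\vartheta(\varphi^j\xi)=p$ for $j\ge1$, replacing $a$ by $\xi\varphi^{-1}(a)$ replaces $Z$ by $Z^p$. Thus
\begin{equation}\label{AH}
 \cE\bigl(a-\xi\varphi^{-1}(a)\bigr)=1 .
\end{equation}
The identity $1-Z=\prod_{p\nmid i}\AH(Z^i)^{-1/i}$ gives
\[
 F^{-1}=\cE(u),\qquad u=\sum_{p\nmid i}\sum_jn_j[b_jt]^i/i\in\mathcal I .
\]

Let $y\in W_n(L^\flat)$ satisfy $y-\varphi^{-1}(y)=u/\mu$. Then $a=\mu y$ satisfies $a-\xi\varphi^{-1}(a)=u$. Modulo $p$ this forces $|a_0|<1$. Subtracting $[a_0]$, dividing by $p$ and repeating, we see that $a$ lifts to $\mathcal I$. For such a lift, write $u-a+\xi\varphi^{-1}(a)=p^nw$ with $w\in\mathcal I$. By \eqref{AH}, $\cE(w)$ is a $p^n$th root of $F^{-1}$ and does not depend on the lift.

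This construction is $\mathcal G$-equivariant and additive in $(u,y)$. Let $\zeta\in\mu_{p^n}$ be its value at $(0,1)$. The Kummer character of $F^{-1}$ on $\mathcal G$ is then $\zeta^\psi$, where $\psi$ is the Artin--Schreier--Witt character of $u/\mu=\sum_{p\nmid i}S_i[t]^i/i$. This applies also to $F=1-\beta t$ with $\nu(\beta)=p/(p-1)$, whose $p$th root generates a nontrivial unramified extension of $\mathbb L$. So $\zeta$ is primitive, and we normalize Kummer theory so that $\chi|_{\mathcal G}=\psi$.

Suppose that some $S_i$ is not integral. Let $q<n$ be maximal such that all $S_i$ are integral modulo $p^q$. Up to an unramified character, $\psi$ modulo $p^{q+1}$ is the Artin--Schreier character of a polynomial $\sum_{p\nmid i}g_it^i$ of norm greater than $1$. Its normalized reduction is not a $p$th power, so $\psi$ and $\chi$ are ramified.

Suppose that all $S_i$ are integral. Then $\psi$ is unramified with the stated reduction. Hence $\chi$ differs from an unramified character of $\mathbb K$ by the Kummer character of some $t^c$. Thus $Ft^{-c}$ is a $p^n$th power in an unramified extension. Since $F$ reduces to $1$, this forces $p^n\mid c$.
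\end{proof}

We use this normalization from now on. Another choice multiplies all exponents by one unit, which does not affect Theorem \ref{main}.

\section{Hurwitz trees of extensions}\label{secHur}

\subsection{Differentials on discs}
Let $\theta\ne0$ be a rational differential over an algebraically closed valued field of characteristic $p$. On a disc $|X-z|\le|u|$, substitute $X=z+ux$ and write $\theta=c\,F(x)\,dx$ with $F$ of Gauss norm $1$. We call $|c|$ the \emph{norm} of $\theta$ on the disc, and $\ol F\,dx$ its \emph{leading form}. The latter is defined up to a scalar. For the unit disc we write $\|\theta\|$. If $\|\theta\|\le1$, then $\theta$ is \emph{integral} and has a reduction $\ol\theta$. Reduction commutes with $\cC$. We use two elementary facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The sum of the principal parts of $F\,dx$ in a residue class $\gamma$ is integral, and it reduces to the principal part of $\ol F\,dx$ at $\gamma$. This is the partial fraction decomposition over the valuation ring. In particular, if the residues of $\theta$ in that class lie in $\F_p$ and $|c|\ne1$, then the leading form has residue zero at $\gamma$.
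\item\label{F2} Let $\theta=A\,dX/H$, with $H$ monic of degree $N+1$ and $\deg A\le N$. Then $A$ is the polynomial part of $H\sum_{i\le N}\theta_iX^{-i-1}$. So if $\theta_0,\dots,\theta_{N-1}$ are integral, then $\|A-\theta_N\|\le\|H\|$. If also $\theta_N$ is integral and $H$ reduces to $x^{N+1}$, then $\theta$ is integral with reduction $\sum_{i\le N}\ol\theta_ix^{-i}dx/x$.
\end{enumerate}

\subsection{The Cartier equation of a lift}\label{seceq}
Choose tilts $a_l$ of the $\alpha_l$ and put $P=\prod(X-a_l)$. Let $c_l\in\Z/p^n$ lift the exponents of $\Phi_{n-1}$. Proposition \ref{tilt}, applied to the exponents $pc_l$, shows that $\mu^{-1}\sum c_l[a_l]^i$ is integral modulo $p^{n-1}$. Lift these elements to $\sigma_i\in W_n(\cO)$ for $i\le m$, taking $\sigma_0=0$. Define the remaining lifts $\sigma_i$ by the linear recurrence with characteristic polynomial $\prod(X-[a_l])$. Then $\ol\sigma_i=0$ for $i>m$. Also $p\ol\sigma_m\ne0$, since the lower break is $m$.

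Define $\eta_i,\omega_i\in\cO$ by
\begin{equation}\label{defeta}
 \sum_lc_l[a_l]^i-\mu\sigma_i=p^{n-1}[\eta_i],\qquad
 \xi\sigma_i-\varphi^{-1}(\sigma_{pi})=p^{n-1}[\omega_i].
\end{equation}
The $\eta_i$ satisfy the recurrence given by $P$. They are therefore the coefficients of a differential $\eta=E\,dX/P$ with $E\in\cO[X]$. Adding $p^{n-1}$ to $c_l$ adds $dX/(X-a_l)$ to $\eta$. Applying $\varphi^{-1}$ to the first equation at the index $pi$ gives
\begin{equation}\label{etaomega}
 \cC(\eta)-\eta=\varpi\omega .
\end{equation}
Hence $\omega=B\,dX/P$ with $B\in\cO[X]$, and $\omega$ does not depend on $c$. As $p^{n-1}[\ol\omega_m]=p\ol\sigma_m\ne0$, the reduction $\ol\omega$ has a pole of order $m+1$ at $0$.

Let $\sum\gamma_i[x^{-i}]/i$ represent $\phi_n$. Define $\ol\Omega$ by
\[
 \gamma_i=\ol\sigma_i+p^{n-1}[\ol\Omega_i]\quad(p\nmid i),\qquad \ol\Omega_{pi}=\ol\omega_i^{\,p}\quad(i\ge0).
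\]
Then $\cC(\ol\Omega)=\ol\omega$. By \S\ref{secrecall}, the only pole of $\ol\Omega$ is at $0$, and it has order $N+1$.

The sum condition in \eqref{kummer} says that $\eta_0+\sum e_j=0$. For an inertia type and a point $b\in(\Cf)^s$, put
\[
 \Omega_b=\varpi^{-p}\Bigl(\eta+\sum_j\frac{e_j\,dX}{X-b_j}\Bigr).
\]
This differential is regular at infinity, and it satisfies \eqref{cartier} by \eqref{etaomega}.

\begin{proposition}\label{dictionary}
Let $b_j\in\fm$ be tilts of $\beta_j\in\ol K$. Then \eqref{kummer} is an extension if and only if $\Omega_b$ is integral with reduction $\ol\Omega$.
\end{proposition}

\begin{proof}
The power sums of \eqref{kummer} are $S_i=\sigma_i+p^{n-1}[(\Omega_b)_i]$. By Proposition \ref{tilt}, the character reduces to that of $\phi_n$ exactly when all $(\Omega_b)_i$ are integral and those with $p\nmid i$ reduce to $\ol\Omega_i$. The others then do so by \eqref{cartier}. There are at most $N+1$ branch points, so good reduction follows from \S\ref{secrecall}.
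\end{proof}

\begin{remark}\label{algebraic}
The hypothesis $b_j^\sharp\in\ol K$ can always be arranged. Such elements are dense in $\fm$, as one sees by approximating $(b_j^{1/p^q})^\sharp$ modulo $p$ for large $q$. A small enough change of $b$ preserves the integrality and the reduction of $\Omega_b$.
\end{remark}

\subsection{The realization criterion}\label{sectree}
We use differential Hurwitz trees as defined in \cite[\S3]{Da}, with their residue coordinates taken up to translation. Two leaves separate at a vertex at some distance $r$ from the root, in directions whose coordinates differ by some $\gamma\in k^\times$. For branch points $\beta,\beta'$ of a cover, $r=\nu(\beta-\beta')$ and $\gamma$ is the residue of $(\beta-\beta')/\pi_r$. Here $\pi_r$ is the element of valuation $r$ fixed in \cite[\S3.3]{Da}. Using a tilt of $\pi_r$, we attach a pair $(r,\gamma)$ to two points of $\fm$ in the same way.

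We say that $\cT_n$ \emph{matches} the poles of $\Omega$ if there is a bijection from leaves to poles that sends the leaf of $\alpha_l$ to $a_l$, and that preserves $(r,\gamma)$ whenever at least one of the two leaves is new.

\begin{proof}[Proof of Theorem \ref{trees}]
Let $\Omega$ have the three stated properties. By \eqref{etaomega}, $\varpi^p\Omega-\eta$ is fixed by $\cC$. Each $a_l$ is a pole of $\omega$, hence of $\Omega$. After changing $c$, we therefore have $\Omega=\Omega_b$ for some inertia type and some $b\in\fm^s$. By Proposition \ref{dictionary} and Remark \ref{algebraic}, these differentials are, up to small perturbation, exactly the ones attached to extensions.

Next we compare the poles with the branch points. Write $\Omega=A\,dX/H$ with $H$ monic of degree $N+1$. Since $\ol\Omega$ has a pole of order $N+1$, the value $A(b_j)$ is a unit. The residue at $b_j$ is $e_j\varpi^{-p}$, so $\nu(H'(b_j))=p/(p-1)$. As $N\ge2$, every other pole $b'$ satisfies $r:=\nu(b_j-b')<p/(p-1)$.

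Write $[b_j]-[b']=\sum p^i[y_i]$, so that $y_0=b_j-b'$. This vector vanishes in $W(\cO/y_0)$, whence $\nu(y_i)\ge r/p^i$. For $i\ge1$ we have $i+r/p^i>r$. Applying $\vartheta$ gives
\[
 \nu\bigl(b_j^\sharp-(b')^\sharp-(b_j-b')^\sharp\bigr)>r .
\]
So the tree of the extension matches the poles of $\Omega$.

It remains to note that the pairs $(r,\gamma)$ determine a compatible extension of $\cT_{n-1}$ with $N+1$ leaves and given root type. They give the metric tree and its coordinates. The numbers of leaves give the slopes, hence the depths, and the groups are prescribed by those of $\cT_{n-1}$. Each differential is determined up to a scalar by its poles, and compatibility determines all scalars from the one at the first vertex. That scalar is fixed by the root type if $N>pm$, and by the Cartier relation with the lower differential if $N=pm$.
\end{proof}

\subsection{Explicit solutions}
Write $\ol\Omega=\ol A\,dx/x^{N+1}$ and $\partial=d/dX$.

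\begin{proposition}\label{formula}
Fix an inertia type with $e_1=\dots=e_s=e$, and put $\nabla=\partial+E/(eP)$. For every lift $A\in\cO[X]$ of $\ol A$, the polynomial
\[
 g_A=\nabla^{p-1}(AP^{p-1})
\]
has exactly $s$ roots $b_j$ in $\fm$, and $\Omega_b$ is integral with reduction $\ol\Omega$. Every $b\in\fm^s$ with this property arises in this way.
\end{proposition}

\begin{proof}
The operator $\nabla$ maps $P^i\cO[X]$ into $P^{i-1}\cO[X]$, so $g=g_A$ lies in $\cO[X]$. Recall that $(\partial+f)^p=f^p+\partial^{p-1}f$, and that $\cC(f\,dX)=h\,dX$ means $\partial^{p-1}f=-h^p$. With \eqref{etaomega} this gives $\nabla^p=-\varpi^pB^p/(eP^p)$. Hence
\begin{equation}\label{gA}
 \varpi^{-p}\Bigl(\eta+e\frac{dg}g\Bigr)=-\frac{B^pA\,dX}{Pg}.
\end{equation}
The reduction of $\eta$ is fixed by $\cC$, so it equals $\eta_0\,dx/x=-es\,dx/x$. Thus $\nabla$ reduces to $x^s\partial x^{-s}$, and
\[
 \ol g=x^{s+p(m+1)}\partial^{p-1}(\ol A/x^{N+1})=-x^s\ol B^{\,p}.
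\]
Therefore $g$ has $s$ roots in $\fm$, and \eqref{gA} reduces to $\ol\Omega$. Its principal parts in $\fm$ add up to $\Omega_b$, so \ref{F1} proves the first assertion.

Conversely, let $Q=\prod(X-b_j)$ and $\Omega_b=A\,dX/(PQ)$. Then $e\nabla Q=\varpi^pA/P$, and so $g_A=e\varpi^{-p}P^p\nabla^pQ=-B^pQ$.
\end{proof}

\section{Examples and nonrealizable trees}\label{secex}

\begin{example}\label{exodd}
Let $p$ be odd and $n=2$. Let $\Phi_1$ be the lift $Z^p=1-(\alpha/X)^{p-1}$ with $\nu(\alpha)=p/(p-1)^2$, so that $m=p-1$. Take $N>pm$ with $N\not\equiv0,-1\pmod p$. The lower critical differential is a multiple of $dx/x^p$. For it, the proof of \cite[Lemma 5.2]{Da} returns a constant polynomial $Q$. The construction of \cite[\S5.3]{Da} then puts all $s$ new leaves on one branch attached to the trunk. We show that no extension of $\Phi_1$ has this tree.

Let $a$ be a tilt of $\alpha$ and take $a_l=la$ for $l\in\F_p$, so that $P=X^p-a^{p-1}X$. For $c=(1-p,1,\dots,1)$ the sums in \eqref{defeta} vanish when $i<m$, and we take $\sigma_i=0$ there. Then $E$ is a constant $\kappa\in\cO$. Equation \eqref{etaomega} reads $\kappa^{1/p}a^{(p-1)^2/p}-\kappa=\varpi B$, so $\nu(\kappa)=1/(p-1)$. Changing $c$ adds an $\F_p$-combination of the $P/(X-a_l)$ to $E$. In all cases,
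\[
 \nu(E(0))=\frac1{p-1}\le(p-2)\nu(a)\le\nu(E'(0)).
\]
An extension satisfies $\varpi^pA/\prod(X-b_j)=E+P\sum e_j/(X-b_j)$, with $A\in\cO[X]$ and $A(0)$ a unit. The logarithmic derivative at $0$ gives
\[
 \frac{A'(0)}{A(0)}+\sum_j\frac1{b_j}=\frac{E'(0)}{E(0)}+\frac{a^{p-1}}{E(0)}\sum_j\frac{e_j}{b_j}.
\]
For the tree in question, all $b_j/b_1$ reduce to $1$, and $p\nmid s$. The left side then has valuation $-\nu(b_1)<0$, while the right side has larger valuation. This is a contradiction.
\end{example}

\begin{example}\label{extwo}
Let $p=n=2$. For $\nu(u)>4/3$, let the $a_l$ be the roots of $P=X^4+uX^2+\varpi^2X$, with exponents $1$. We move them slightly as in Remark \ref{algebraic}, which affects none of the estimates. Their first three power sums are $0,0,\varpi^2$. By Proposition \ref{tilt}, they define a lift $\Phi_1^u$ of the character $x^{-3}$. Its Hurwitz tree has one component, and the tree does not depend on $u$.

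Take $(\sigma_1,\sigma_2,\sigma_3)=(0,0,1)$ and $\ol\Omega=(1+x^5)\,dx/x^{12}$. This fixes one cover $\phi_2$ with breaks $(3,11)$. In $W_2(\cO)$ we have $\mu=[\varpi^2]+2[\varpi]$ and $\sum[a_l]=2[u^{1/2}]$. So for $c=(1,1,1,1)$,
\[
 E=u^{1/2}X^2+uX+\kappa,\qquad\nu(\kappa)=1 .
\]
Any other inertia type adds two or four of the polynomials $P/(X-a_l)$. Thus always $E=E_2X^2+E_1X+E_0$, with $\nu(E_0)=1<\nu(E_1)$ and $\nu(E_2)\in\{\nu(u)/2,\,2/3\}$. The new poles are the eight roots in $\fm$ of $g_A=A'P+(\varpi^2+E)A$.

For $u=0$, $c=(1,1,1,1)$ and $A=1+X^5$, we get $g_A=X^8+\kappa X^5+\kappa+\varpi^2$. All its roots have valuation $1/8$. Now let $4/3<\nu(u)<3/2$. For every $c$ and $A$, the constant term of $g_A$ has valuation $1$, and the coefficient of $X^2$ has valuation $\nu(E_2)<3/4$. Some root therefore has valuation greater than $1/8$. So a tree realized over $\Phi_1^0$ is not realized over $\Phi_1^u$, although the two lifts have the same Hurwitz tree.
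\end{example}

\begin{example}\label{exone}
For $p\ge5$, no $\Z/p$-cover of break $3$ has a lift with exponents $(1,1,-1,-1)$. Indeed, if $S_1$ and $S_2$ are integral, then $b_1+b_2\equiv b_3+b_4$ and $b_1b_2\equiv b_3b_4$ modulo $\varpi^p$. Hence $b_1^3+b_2^3-b_3^3-b_4^3\in\varpi^p\fm$, which means $\ol S_3=0$.
\end{example}

\section{Proof of the existence theorem}\label{secproof}

Every finite index set $I$ in this section carries weights $e_j\in\F_p^\times$. We put $\ps_i(b)=\sum_{j\in I}e_jb_j^i$.

\subsection{Two lemmas on differentials}

\begin{lemma}\label{zeros}
Let $\theta=U\,dx/(x^{M+1}W)$ be defined over an algebraically closed field of characteristic $p$, where $U$ and $W$ are polynomials not vanishing at $0$. Suppose that $pq\le M$ and $M+\deg W\le pq+p$ for an integer $q\ge0$. If $\theta$ has residue zero at every root of $W$, then $W$ has at most $\deg U$ distinct roots.
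\end{lemma}

\begin{proof}
We may assume that $U$ and $W$ are coprime and that $\deg U<\deg W$. The poles at the roots of $W$ have order at most $p$, so their residues remain zero after multiplication by $x^{pq}$. We may thus take $q=0$.

Put $\ell=M+\deg W-\deg U$, so that $1\le\ell\le p$. The form $\theta$ has order $\ell-1$ at infinity, so its residue at $0$ vanishes too. All pole orders are at most $p$. Hence $\theta=dg$, with $g(\infty)=0$ and $\deg g=M+\deg W-w$, where $w$ is the number of distinct roots of $W$. Since $\ell\le p$, the function $g$ vanishes to order at least $\ell$ at infinity. Therefore $\ell\le\deg g$, as required.
\end{proof}

Let $J$ have weight sum zero and $h$ elements, with $2\le h\le p$. Fix $j_0\in J$, and let $\Gamma(J)$ be the number of solutions $(y_j)_{j\in J}$ of
\begin{equation}\label{cluster}
 y_{j_0}=0,\qquad \ps_1(y)=\dots=\ps_{h-2}(y)=0,\qquad \ps_{h-1}(y)=1 .
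\end{equation}
The conditions on the $\ps_i$ say that $\sum e_j\,dx/(x-y_j)=dx/\prod(x-y_j)$. So the $y_j$ are distinct, and the Vandermonde determinant shows that every solution is simple. The number $\Gamma(J)$ does not depend on $j_0$ or on the algebraically closed field. It is unchanged if $1$ is replaced by another nonzero constant. Put $\Gamma(J)=0$ for all other sets $J$. We call $J$ a \emph{cluster} if $\Gamma(J)>0$.

\begin{lemma}\label{clusters}
\begin{enumerate}[label=(\arabic*)]
\item Any set of $p$ indices contains a cluster.
\item Let $2\le|J|\le p$. Suppose that, on an open disc, a differential has no zeros, and its poles are simple with residues $(e_j)_{j\in J}$. Then it has norm $1$ on the smallest closed disc containing these poles, and $J$ is a cluster.
\item Let $J$ be a cluster. Let $\ol\theta$ be a differential over $k$ with a single pole $\gamma\in k$, of order $|J|$. Then $\ol\theta$ is the reduction of $\varpi^{-p}\sum_Je_j\,dX/(X-b_j)$ for some $b_j\in\cO$ reducing to $\gamma$.
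\end{enumerate}
\end{lemma}

\begin{proof}
(1) Two of the $p+1$ partial sums of the weights agree, so there is a minimal nonempty subset $J$ of weight sum zero. Put $h=|J|$. If $y_{j_0}=0$ and $\ps_1(y)=\dots=\ps_{h-1}(y)=0$, then $\sum e_j\,dx/(x-y_j)=0$, and minimality gives $y=0$. These homogeneous polynomials therefore define a finite, hence surjective, self-map of $\mathbb A^{h-1}$.

(2) The leading form on that disc is $dx/W$, where $W$ has degree $|J|$ and at least two distinct roots. By Lemma \ref{zeros}, with the origin at a root, some residue is nonzero. By \ref{F1} the norm is $1$, and the leading form is a multiple of $\sum e_j\,dx/(x-y_j)$. This gives a solution of \eqref{cluster} after an affine change of $x$.

(3) Translate so that $\gamma=0$, and lift the coefficients of $\ol\theta$ to $\theta_1,\dots,\theta_{h-1}\in\cO$. Choose $\tau$ with $\tau^{h-1}=\varpi^p\theta_{h-1}$. The system $\ps_i(y)=\varpi^p\theta_i\tau^{-i}$ reduces to \eqref{cluster}, so Hensel's lemma solves it. Take $b=\tau y$ and apply \ref{F2}.
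\end{proof}

\subsection{Curves defined by power sums}\label{seccurves}
Let $D(I)$ be the degree of the self-map of $\mathbb A^I$ given by the first $|I|$ of the $\ps_i$ with $p\nmid i$, and put $D(\emptyset)=1$. The Jacobian $\det(ie_jb_j^{i-1})$ is a nonzero polynomial. Hence $D(I)>0$, and the fiber over a point with algebraically independent coordinates consists of $D(I)$ simple points.

In this subsection,
\[
 |I|=(p-1)q+r,\qquad N=pq+r,\qquad q\ge0,\qquad 1\le r\le p .
\]
There are $|I|-1$ positive integers $i<N$ prime to $p$. For these $i$, choose $t_i\in\Cf$ algebraically independent over $\F_p$. The equations $\ps_i(b)=t_i$ define a curve $Y\subset\mathbb A^I$. On it, $b_j$ is a separable function of degree $D(I\setminus j)$. If $r<p$, then $\ps_N$ has degree $D(I)$ on $Y$.

An \emph{end} of $Y$ is a point of its smooth projective model at which some $b_j$ has a pole. Until the end of this subsection, absolute values and reductions refer to an end, and are trivial on $\Cf$. Put
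\[
 J=\{j\mid |b_j|>1\},\qquad h=|J|,\qquad M=N-h,\qquad o_i=\sum_{j\in J}e_jb_j^i .
\]
The equations of $Y$ and the relation $o_{pi}=o_i^p$ give $|o_i|\le1$ for $0\le i<N$. Consider
\[
 \Delta=\sum_{j\in J}\frac{e_j\,dX}{X-b_j}-\sum_{0\le i<N}o_iX^{-i}\frac{dX}X
 =\frac{U\,dX}{X^N\prod_{j\in J}(1-X/b_j)}.
\]
The expansion at infinity shows that $\deg U\le h-1$. Reducing on the unit disc gives $\ol U=-\sum_{i<N}\ol o_ix^{N-1-i}$. Therefore
\begin{equation}\label{endfacts}
 \ol o_i=0\quad(i<M),\qquad \ol o_M=-\ol U_{h-1},\qquad |o_N|=|U_{h-1}|\prod_{j\in J}|b_j| ,
\end{equation}
where $U_{h-1}$ is the coefficient of $X^{h-1}$. We call the end \emph{regular} if $\ol o_M\ne0$. In that case $U$ has no root outside the closed unit disc. Put
\[
 G_q(I)=\sum_{j\in I}D(I\setminus j)-\sum_{J\subseteq I,\ |J|\le r}|J|\,\Gamma(J)D(I\setminus J).
\]

\begin{proposition}\label{recurrence}
We have $G_q(I)\ge0$. If $r<p$, then $G_q(I)$ is the sum of the pole orders of all $b_j$ at all regular ends, and
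\begin{equation}\label{second}
 G_q(I)=D(I)-\sum_{J\subseteq I,\ |J|\le r}(|J|-1)\,\Gamma(J)D(I\setminus J).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: a family of ends.} Let $J$ have weight sum zero and size $h$, with $2\le h\le r$. Put $M=N-h$ and fix $j_0\in J$. Work over an algebraic closure of $\Cf((1/T))$, and choose $\tau$ with $\tau^{h-1}=T^{-M-1}$. We count the points of $Y$ of the form
\begin{equation}\label{shape}
 b_j=T(1+\tau y_j)\quad(j\in J),\qquad y_{j_0}=0,\qquad
 y\text{ and }b'=(b_j)_{j\notin J}\text{ integral}.
\end{equation}
Put $u_i=t_i-\ps_i(b')$. The equations of $Y$ are $o_i=u_i$, and
\begin{equation}\label{binomial}
 T^{-i}o_i=\sum_{l\ge1}\binom il\tau^l\ps_l(y).
\end{equation}
The integers $M<i<N$ are distinct and nonzero modulo $p$. So the matrix $\binom il$, for these $i$ and $1\le l<h$, is invertible modulo $p$. Let $(\kappa_l)$ be the first column of its inverse. The nonzero polynomial $\sum\kappa_l\binom il$ in $i$ has the $h-1$ roots $0,M+2,\dots,N-1$, so $\kappa_{h-1}\ne0$.

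The equations with $i>M$ are thus equivalent to
\[
 \ps_l(y)=\tau^{h-1-l}(\kappa_lu_{M+1}+\epsilon_l)\qquad(1\le l<h),
\]
where each $\epsilon_l$ is a polynomial in $(b',y)$ with coefficients of absolute value less than $1$. Substituting these in \eqref{binomial} expresses $o_i$ as $T^{i-M-1}$ times an integral polynomial. The resulting system reduces to
\[
 \ps_i(b')=t_i\quad(p\nmid i,\ i\le M),\qquad \ps_l(y)=0\quad(l<h-1),\qquad
 \ps_{h-1}(y)=\kappa_{h-1}u_{M+1}.
\]
The first group of equations has $D(I\setminus J)$ simple solutions. They are algebraic over the $t_i$ with $i\le M$, so $u_{M+1}\ne0$ at each of them. By Hensel's lemma there are exactly $\Gamma(J)D(I\setminus J)$ points \eqref{shape}.

This number is the total pole order of $b_{j_0}$ at the corresponding ends, because $b_{j_0}$ is separable. These ends are not regular, and at each of them all $b_j$ with $j\in J$ have the same pole order. Hence $G_q(I)$ is the total pole order of the $b_j$ at all remaining ends. In particular it is nonnegative.

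\smallskip\noindent\emph{Step 2: there are no other nonregular ends if $r<p$.}
Consider an end with $\ol o_M=0$. By \eqref{endfacts}, the $M-q$ coordinates of $\ol{b'}$ satisfy $\ps_i(\ol{b'})=t_i$ for $M-\lfloor M/p\rfloor$ values of $i$. Algebraic independence forces $M\ge pq$, that is, $h\le r$. Since $\ol o_0=0$, the set $J$ has weight sum zero and $h\ge2$. As in Step 1, $\ol o_{M+1}=\ol u_{M+1}\ne0$. So $\ol U$ has degree $h-2$, and $U$ has at most one root outside the closed unit disc.

On a disc $|X|\le|b_j|$ with $j\in J$, the norm of $\Delta$ is less than $1$. Its leading form is $U_1\,dx/(x^{M'+1}W)$, where $U_1$ and $W$ record the roots of $U$ and the poles on the boundary circle. Here $M'\ge M$ and $M'+\deg W\le N+1\le pq+p$. By \ref{F1} and Lemma \ref{zeros}, each residue class of poles on this circle requires a root of $U$ on the circle. So all $b_j$ with $j\in J$ lie in one residue class of one circle, and the large root of $U$ lies on that circle. That root lies in a different class, by Lemma \ref{zeros} applied after cancellation.

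On a disc of radius $\rho<|b_{j_0}|$ containing these poles, $\Delta$ has norm $|b_{j_0}|^{-M-1}(|b_{j_0}|/\rho)^{h-1}$. Lemma \ref{clusters}(2) now shows that the end has the form \eqref{shape}. Moreover $|U_{h-1}|=|b_{j_0}|^{-1}$.

\smallskip\noindent\emph{Step 3: the poles of $\ps_N$.}
Let $r<p$. By \eqref{endfacts}, $|\ps_N|=\prod_J|b_j|$ at a regular end, and $|\ps_N|=|b_{j_0}|^{h-1}$ at any other end. Adding the pole orders gives \eqref{second}.
\end{proof}

\begin{proposition}\label{positive}
If $q\ge1$ and $r<p$, then $Y$ has a regular end, and $M<pq$ at every regular end.
\end{proposition}

\begin{proof}
At a regular end, $M\ge q\ge1$, so $\Delta$ has norm less than $1$ on every disc $|X|\le\rho$ with $\rho>1$. If $M\ge pq$, its leading form for $\rho=\min_J|b_j|$ contradicts Lemma \ref{zeros}. It remains to prove that $G_q(I)>0$.

Work in the ring $\Z[x_j\mid j\in I]/(x_j^2)$, with $x_J=\prod_{j\in J}x_j$ and $\lambda=\sum x_j$. Put $\Gamma_h=\sum_{|J|=h}\Gamma(J)x_J$. Let $D_{q,i}$ and $G_{q,i}$ be the sums of $D(J)x_J$ and of $G_q(J)x_J$ over all $J\subseteq I$ of size $(p-1)q+i$. Set
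\[
 \Lambda=1-\lambda z+\sum_{h=2}^p\Gamma_hz^h,\qquad
 \mathbf D_q=\sum_{i=0}^{p-1}D_{q,i}z^i,\qquad \mathbf G_q=\sum_{i=1}^pG_{q,i}z^i .
\]
The definition of $G_q$ says that $\mathbf G_q\equiv-z\Lambda'\mathbf D_q\pmod{z^{p+1}}$. Comparing it with \eqref{second} gives $\Lambda\mathbf D_q\equiv D_{q,0}\pmod{z^p}$. Hence, for every $q\ge0$,
\[
 \Lambda\mathbf G_q\equiv-z\Lambda'D_{q,0}\pmod{z^{p+1}}.
\]
Since $D_{0,0}=1$, it follows that $G_{q,r}=D_{q,0}G_{0,r}$. All $D(J)$ are positive and $G_{0,r}$ has nonnegative coefficients. So it suffices to prove that $G_{0,r}\ne0$.

For $q=0$ the congruence gives $G_{0,1}=\lambda\ne0$ and
\begin{equation}\label{newton}
 \lambda G_{0,i-1}=G_{0,i}+i\Gamma_i+\sum_{2\le h<i}\Gamma_hG_{0,i-h}\qquad(2\le i\le p).
\end{equation}
Every term has nonnegative coefficients. Call $J$ \emph{occurring} if $x_J$ occurs in $G_{0,|J|}$. By \eqref{newton}, an occurring set or a cluster contains occurring subsets of every smaller positive size.

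Let $J_0$ be occurring, of size $i<r$. Its complement has at least $p$ elements, so it contains a cluster $J$, of size $h$. If $h\ge i+2$, then $J$ contains an occurring set of size $i+1$. Otherwise choose an occurring set $J_1\subseteq J_0$ of size $i+2-h$. Then $x_Jx_{J_1}$ appears on the right side of \eqref{newton} at the index $i+2\le p$. In both cases $G_{0,i+1}\ne0$. Induction on $i$ completes the proof.
\end{proof}

\begin{corollary}\label{exact}
Let $0<r<p$. Any set of $p-1+r$ indices contains disjoint clusters $J_1,\dots,J_w$, of sizes $h_l$, with the following properties. The integer $M=p+r-\sum h_l$ satisfies $0<M<p$. Moreover, there are distinct $\gamma_l\in k^\times$ such that all residues of $dx/\bigl(x^{M+1}\prod_l(x-\gamma_l)^{h_l}\bigr)$ vanish.
\end{corollary}

\begin{proof}
Take a regular end for $q=1$, so that $0<M<p$. On the disc $|X|\le\min_J|b_j|$, the leading form of $\Delta$ is $dx/(x^{M+1}W)$, and all its residues vanish. Lemma \ref{zeros} with $q=0$ gives $M+\deg W>p$. The same lemma with $q=1$ then excludes poles of larger absolute value. Applied with $q=1$ and the origin at a root of $W$, it shows that each multiplicity $h_l$ is at most $p$. Also $h_l\ge2$, since the residues vanish. By Lemma \ref{clusters}(2), the indices in each residue class form a cluster. The conditions on the $\gamma_l$ are defined over $\F_p$, so they can be met in $k$.
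\end{proof}

\subsection{Construction of the extension}
We return to the valuation of $\Cf$. By Proposition \ref{dictionary} and Remark \ref{algebraic}, the following statement implies Theorem \ref{main}.

\begin{proposition}
Let $\eta$ and $\omega$ be as in \S\ref{seceq}. Let $\ol\Omega$ be any differential over $k$ with $\cC(\ol\Omega)=\ol\omega$ whose only pole is at $0$, of order $N+1$. Suppose that $|I|=N-m$ and $\eta_0+\sum_Ie_j=0$. Then $\Omega_b$ is integral with reduction $\ol\Omega$ for some $b\in\fm^I$.
\end{proposition}

\begin{proof}
The Cartier relation shows that $N=pm$, or that $N>pm$ and $p\nmid N$. Let $V$ be the graph of the polynomial map $b\mapsto((\Omega_b)_1,\dots,(\Omega_b)_N)$. Let $\ol V$ be the special fiber of its closure in affine space over $\cO$. Since $\Cf$ is algebraically closed, every closed point of $\ol V$ is the reduction of an integral point of $V$ \cite[\S4]{Gu}. By \ref{F2}, it is enough to prove that
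\begin{equation}\label{goal}
 (0;\ol\Omega_1,\dots,\ol\Omega_N)\in\ol V .
\end{equation}

Suppose first that $N=pm+r$ with $0\le r<p$. Residue classes in $\cO$ are uncountable. So we can choose algebraically independent $t_i$, for $i<N$ prime to $p$, such that $\varpi^{-p}(\eta_i+t_i)$ lifts $\ol\Omega_i$. Let $b$ satisfy $\ps_i(b)=t_i$, possibly over a valued extension of $\Cf$. By \eqref{cartier}, $(\Omega_b)_i$ lifts $\ol\Omega_i$ for all $i<N$, and also for $i=N$ if $r=0$. Put
\[
 H=P\prod(X-b_j),\qquad \Omega_b=A\,dX/H,\qquad f=(\Omega_b)_N .
\]
By \ref{F2}, there are two possibilities.
\begin{enumerate}[label=(\alph*)]
\item If $|f|\le\|H\|$, then $\Omega_b$ is integral. Its reduction has Cartier image $\ol\omega$, so it has a pole of order at least $pm+1$ at $0$. Thus $H$ has at least $pm+1$ roots in the open unit disc.
\item If $|f|>\|H\|$, then $\|\Omega_b\|=|f|/\|H\|$, and $A$ has no root in the closed unit disc.
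\end{enumerate}

\smallskip\noindent\emph{Case 1: $N=pm$.}
There are $|I|$ equations, and they have a solution because $D(I)>0$. It satisfies (a), so all roots of $H$ lie in $\fm$. This proves \eqref{goal}.

\smallskip\noindent\emph{Case 2: $pm<N<pm+p$.}
The equations define the curve $Y$ of \S\ref{seccurves}, with $q=m$. By Proposition \ref{positive}, some irreducible component $Y_1$ has a regular end with $M<pm$. Near this end, $H$ has at most $M+1\le pm$ roots in the unit disc, so (b) holds there. The function $f$ is not constant on $Y_1$, so (a) holds at some other point. The Berkovich space of $Y_1$ is connected \cite[Theorem 3.4.8]{Be}. Hence its open subset defined by (b) has a boundary point $y$, and $|f|=\|H\|$ at $y$.

By (a), we can choose $\rho<1$ such that $|\varpi|^p<\rho^N$, all $|a_l|<\rho$, and at least $pm+1$ roots of $H$ have absolute value less than $\rho$ at $y$. Let $b$ be a point satisfying (b) and sufficiently close to $y$. Then the last condition holds at $b$, and $|\varpi|^p\|\Omega_b\|<\rho^N$. We claim that all $|b_j|$ are less than $\rho$.

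If not, let $\rho'$ be the least $|b_j|$ with $|b_j|\ge\rho$. If $\rho'\le1$, put $\theta=\Omega_b$. If $\rho'>1$, put
\[
 \theta=\Omega_b-\sum_{i<N}(\Omega_b)_iX^{-i}\frac{dX}X=\frac{U\,dX}{X^NH}.
\]
Here $\deg U\le N$ and $\|U-fX^N\|\le\|H\|<|f|$, so $U$ has $N$ roots, all in the open unit disc. In either case, $\varpi^p\theta$ has norm at most $|\varpi|^p\|\Omega_b\|\rho^{-N}<1$ on the disc $|X|\le\rho'$. Its leading form there is $dx/(x^{M'+1}W)$, with $M'\ge pm$, $\deg W\ge1$ and $M'+\deg W\le N$. This contradicts \ref{F1} and Lemma \ref{zeros}, and proves the claim.

Passing to the limit, we have $|b_j|\le\rho$ and $|f|=1$ at $y$. Every neighborhood of $y$ contains points with $|f|>1$. So no $a\in\cO$ satisfies $|f-a|<1$ at $y$, and the residue of $f$ at $y$ is transcendental over $k$. Thus $\ol V$ contains the whole line $\{(0;\ol\Omega_1,\dots,\ol\Omega_{N-1})\}\times\mathbb A^1$. This proves \eqref{goal}.

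\smallskip\noindent\emph{Case 3: $N=pq+r$ with $q>m$ and $0<r<p$.}
We use induction on $N$. Separating the coefficients according to whether $p$ divides the index, write
\[
 \ol\Omega=\ol\Omega'+d\Bigl(\sum_{i\le N}v_ix^{-i}\Bigr),
\]
where $\ol\Omega'$ has pole order $pm+1$ and $v_i=0$ for $p\mid i$.

Since $|I|\ge p-1+r$, Corollary \ref{exact} gives clusters $J_l\subset I$ and a differential. Integrate that differential and multiply by $x^{-p(q-1)}$. We obtain a function $g^0=\sum_{i\ge1}g^0_ix^{-i}$ with poles of orders $h_l-1$ at the $\gamma_l$, and of order $M=N-\sum h_l$ at $0$. Here $pm<M<N$ and $p\nmid M$. Also $g_i^0=0$ for $i<N$ prime to $p$, and after scaling $g^0_N=v_N$.

Consider the functions that vanish at infinity and have these pole orders, with the $\gamma_l$ allowed to move. They form a smooth variety of dimension $N$. As $p\nmid h_l-1$, its tangent space at $g^0$ consists of the functions $U/\bigl(x^M\prod(x-\gamma_l)^{h_l}\bigr)$ with $\deg U<N$. Such a function is determined by its first $N$ coefficients at infinity. So these coefficients are \'etale coordinates at $g^0$. There is therefore a curve of such functions $g$ through $g^0$, \'etale over the $\tau$-line, with
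\[
 g_i=g^0_i+\tau^{N-i}v_i\quad(i<N),\qquad g_N=v_N .
\]

For $\tau\ne0$, the differential $\ol\Omega'+d\bigl(\tau^{-N}g(x/\tau)\bigr)$ has the same first $N$ coefficients as $\ol\Omega$. Its principal part at $0$ has order $M+1$ and Cartier image $\ol\omega$. By induction, this part lifts with the index set $I\setminus\bigcup J_l$, which has $M-m$ elements and the same weight sum as $I$. The principal part at $\tau\gamma_l$ lifts with the index set $J_l$, by Lemma \ref{clusters}(3).

Adding these lifts gives a point $(\ol b;\ol\Omega_1,\dots,\ol\Omega_N)$ of $\ol V$ in which each $\ol b_j$ is $0$ or some $\tau\gamma_l$. Since $\ol V$ is closed, specializing to $\tau=0$ proves \eqref{goal}. This completes the proof of the proposition and of Theorem \ref{main}.
\end{proof}

\end{document}
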